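\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\tu}{\tilde u}
\newcommand{\hf}{\hat f}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\begin{center}
{\Large \bf Inflation with Stable Extra Dimensions\\[2mm] in 6D Gauged Supergravity}

\bigskip
(Claude. Autonomous unpublished manuscript)

\vskip0.6cm {\Large Abstract}\vskip3mm
\parbox[t]{\textwidth}{We construct an infinite family of anomaly free
gauged (1,0) supergravities in D=6 whose six-dimensional field equations
have inflationary solutions with stable extra dimensions. The gauge group is
$U(1)^3$ and the inflaton is one of the hyperscalars. Along these solutions
the dilaton is exactly constant, the radius of the internal $S^2$ obeys an
explicit bound, and the number of e-foldings $N$ can be arbitrarily large.
Inflation ends in a $R^{3,1}\times S^2$ ground state with exactly vanishing
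cosmological constant, no moduli, and no tachyons at any Kaluza-Klein level.
The slow-roll predictions are $n_s\simeq1-2/N$ and $r\simeq8/N^2$, and the
observed amplitude is obtained by a choice of integer charges. The results
refer to the classical two-derivative theory. The radius is of the order of
the D=6 Planck length, and we do not show that corrections to this theory
are small.}
\end{center}

\section{Introduction}

Inflation \cite{Guth} requires a scalar field which rolls slowly. In a
theory with extra dimensions it also requires that the energy of this field
does not set the other scalars, and in particular the size of the internal
space, in motion. Supergravity makes it hard to meet both demands, since the
same few couplings determine the potential of all the scalars.

Gauged (1,0) supergravity in D=6 \cite{NS} is a natural place to try. Its
potential is fixed by the charges of the fields, the charges are restricted
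by anomaly cancellation, and a monopole compactifies the theory on $S^2$
\cite{SS}. Brandenberger and Randjbar-Daemi \cite{BR} proposed that the
hyperscalars of the $E_6\times E_7\times U(1)_R$ model \cite{RSSS} drive
chaotic inflation. They worked in four dimensions, with the radius and the
dilaton held fixed, and left open whether the D=6 equations have a solution
in which three dimensions inflate while the other two remain stable. The
question is essential. As we recall in Section 4, a scaling symmetry of the
action which they used forbids slow rolling once these two fields are
allowed to move.

Later work has gone in two directions. One may add branes, which leads to
scaling solutions \cite{Tolley}, to inflation driven by a brane field
\cite{LP,vNB}, and to de Sitter solutions with singular sources \cite{BMQ}.
Alternatively one may keep the sphere smooth and include the Green-Schwarz
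couplings, which break the scaling symmetry. Guo, Pang and Sezgin \cite{GPS}
found $dS_4\times S^2$ solutions in this way, using the diagonal gaugings of
\cite{ST}, together with flows to Minkowski space. In these solutions the
dilaton is a tachyon with $m^2=-6H^2$, which is too steep for slow rolling.
The $dS_6$ solutions of the many anomaly free models of \cite{GPSS} are
unstable in the same direction.

In this paper we answer the question of \cite{BR} in the affirmative, for
new models of the same class. They have one tensor multiplet, three abelian
vector multiplets and 247 hypermultiplets, and are labelled by two integers.
We prove that each of them has a $R^{3,1}\times S^2$ ground state free of
tachyons and moduli, and solutions of the D=6 equations which inflate for any
prescribed number of e-foldings and then settle into that state. No branes
and no additional terms in the potential are used. For suitable values of
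the integers, the slow-roll approximation gives a spectrum which agrees with
the Planck and BICEP/Keck data. To our knowledge these are the first smooth
compactifications of an anomaly free gauged (1,0) supergravity with these
properties.

Some of the ingredients are known. An inflaton potential of the form
$(\cosh\chi-{\rm const})^2$ arises in D=4 from gauging a rotation of the
hyperbolic plane \cite{FKLP,FFS}. It belongs to the $\alpha$-attractors
\cite{KLR}, and the value $\alpha=2/3$ which we find was obtained from
$N=2$ hypermultiplets in \cite{Ceresole}. Inflation with a radius trapped by
flux was studied in non-supersymmetric D=6 gravity in \cite{LZ}. Large
abelian charges were generated from a model of higher rank in \cite{TT}.
What is new here is an anomaly free spectrum in which the Green-Schwarz
mixing of the vector fields fixes the dilaton at zero vacuum energy, while
exactly one hyperscalar stays light and all the others are stable.

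\section{The Model}

The couplings of (1,0) supergravity, including the Green-Schwarz terms and
the kinetic mixing of abelian vectors, were constructed in
\cite{NS,Riccioni}. We use the normalizations of \cite{GPS}. Charges are
regarded as linear forms on the Lie algebra $\fg$ of the gauge group, and
the same letter denotes a quadratic form and its symmetric bilinear form.
We shall need three facts.

i) With one tensor multiplet, the bosonic two-derivative Lagrangian is
\begin{align}\label{action}
\kappa^2 e^{-1}{\cal L}={}&\tfrac14R-\tfrac14(\partial\sigma)^2
-\tfrac1{12}e^{2\sigma}G_{MNP}G^{MNP}-\tfrac14f(F_{MN},F^{MN})\nonumber\\
&-\frac{|D\phi|^2}{1-|\phi|^2}-\frac{|\bar\phi D\phi|^2}{(1-|\phi|^2)^2}
-\tfrac12f^{-1}(P,P)+{\cal L}_{top}\,.
\end{align}
Here $\sigma$ is the dilaton and
\begin{equation}\label{f}
f=\frac{\kappa}{\sqrt{128\pi^3}}\left(u\,e^{\sigma}+\tu\,e^{-\sigma}\right),
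\end{equation}
where $u$ and $\tu$ are constant quadratic forms on $\fg$. The 3-form $G$
is the field strength of the tensor potential $B$ and obeys
$dG\propto u(F,F)$. The metric independent part ${\cal L}_{top}$ consists
of $B\wedge\tu(F,F)$ and of terms of the form $A\wedge F\wedge A\wedge F$.

ii) The hyperscalars parameterize $Sp(n_H,1)/Sp(n_H)\times Sp(1)$, which is
the unit ball in $n_H$ quaternions $\phi_a=z_a+\tilde z_aj$. If the
gravitino has charge $\xi$ and the hyperini have charges $q_a$, then $z_a$
and $\tilde z_a$ have charges $q_a\mp\xi$. The moment map is the imaginary
quaternion $P=(i\xi-\sum_a\bar\phi_a\,iq_a\phi_a)/(1-|\phi|^2)$, and its
three components are summed over in (\ref{action}). They are, up to a phase
in the second expression,
\begin{equation}\label{P}
P^{\parallel}=\xi+\sum_a\frac{(\xi-q_a)|z_a|^2+(\xi+q_a)|\tilde z_a|^2}
{1-|\phi|^2}\,,\qquad
P^{\perp}=\frac{2\sum_aq_a\bar z_a\tilde z_a}{1-|\phi|^2}\,.
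\end{equation}

iii) With $n_V$ abelian vectors, the local anomalies cancel if
$n_H=n_V+244$ and \cite{ST,GPS,GPSS}
\begin{equation}\label{anom}
\sum_aq_a^2+(20-n_V)\,\xi^2=6(u+\tu)\,,\qquad
\sum_aq_a^4-(n_V+4)\,\xi^4=\tfrac32\,u\tu\,.
\end{equation}
The anomaly polynomial is then proportional to
$(\tr R^2+u(F))(\tr R^2+\tu(F))$. The quantization conditions of
\cite{MM,BST} hold, with the even unimodular string charge lattice, if $u/4$
and $\tu/4$ are integers on the lattice of allowed magnetic charges. Since
$\Omega_7^{Spin}(BU(1)^{n_V})=0$, there are then no global anomalies.

We take $n_V=3$. It is convenient to solve (\ref{anom}) first on an
auxiliary space $R^5$, with coordinates $(\mu,\rho;x_1,x_2,x_3)$, and then
to choose $\fg$ as a three-dimensional subspace. The gravitino charge is
\begin{equation}
\xi=12\rho\,.
\end{equation}
For a linear form $\lambda(\mu,\rho)$, a sextet with label $\lambda$ will
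mean the six charges $\lambda\pm x_i$, an octet the eight charges
$\lambda+\frac12(\pm x_1\pm x_2\pm x_3)$, and a singlet the charge $\lambda$
itself. The hyperini are as follows, where $\pm$ means that each sign occurs
with the given multiplicity.
\begin{center}
\begin{tabular}{llr}
\hline
type & multiplicity $\times$ label & hyperini\\
\hline
sextets & $1\times10\rho,\quad4\times9\rho,\quad3\times8\rho$ & 48\\
octets & $8\times8\rho,\quad8\times\mu$ & 128\\
singlets & $1\times(\mu\pm23\rho),\quad2\times(\mu\pm22\rho)$ & 6\\
singlets & $3\times(\mu\pm4\rho),\quad7\times(\mu\pm3\rho),\quad6\times\mu$ & 26\\
singlets & $3\times4\rho,\quad3\times3\rho,\quad5\times\rho,\quad28\times0$ & 39\\
\hline
\end{tabular}
\end{center}
The total is 247, as required.

Let us check (\ref{anom}). Write $x^2=\sum x_i^2$. Apart from the pure
powers of its label, a sextet or an octet contributes $2x^2$ to the
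quadratic sum. To the quartic sum it contributes $12\lambda^2x^2$, and in
addition $2\sum x_i^4$ for a sextet or $\frac32(x^2)^2-\sum x_i^4$ for an
octet. With 8 sextets and 16 octets, these last terms add up to $24(x^2)^2$.
The squares of the 24 labels add up to $8\mu^2+1128\rho^2$. Summing instead
over all 247 hyperini, we have
\begin{equation}
\sum\lambda^2=96\mu^2+11088\rho^2,\qquad
\sum\lambda^4=96\mu^4+19296\mu^2\rho^2+2053728\rho^4 .
\end{equation}
The $\xi$ terms in (\ref{anom}) are $2448\rho^2$ and $-145152\rho^4$. The
two left hand sides are therefore $48Q$ and $24[Q^2-(18\mu\rho)^2]$, where
$Q=2\mu^2+282\rho^2+x^2$, and the solution is
\begin{equation}\label{u}
u=4(Q+18\mu\rho)\,,\qquad\tu=4(Q-18\mu\rho)\,.
\end{equation}
Both forms are positive definite, so the kinetic terms are positive for all
$\sigma$. All charges, as well as $u/4$ and $\tu/4$, are integers on the
lattice $\Gamma$ of integer points with $x_1+x_2+x_3$ even.

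Now choose integers $k\geq10$ and $p\geq0$, and let $\fg$ be spanned by
\begin{gather}
T_1=(1,0;0,0,0)\,,\qquad T_2=\tfrac1{12}(0,1;2,1,1)\,,\nonumber\\
Y=(0,0;\,-2,\;24k+2+p,\;24k+2-p)\,.
\end{gather}
The gauge group is the torus $\fg/2\pi(\fg\cap\Gamma)\cong U(1)^3$. All the
conditions in iii) survive the restriction to $\fg$. Hence each pair
$(k,p)$ defines a model free of local and global anomalies.

To find a convenient basis we write (\ref{f}) as
\begin{equation}\label{a0}
f=2a_0^2\,\hf\,,\qquad
\hf=\tfrac12Q\cosh\sigma+\tfrac34\,\mu\,\xi\sinh\sigma\,,\qquad
a_0^2=\frac{\kappa}{\sqrt{2\pi^3}}\,.
\end{equation}
With respect to $Q/2$, the vectors $T_1$ and $T_2$ are orthonormal, and $Y$
has components $0$ and $2k$ along them. The third orthonormal vector is
\begin{equation}\label{delta}
T_3=\frac{\sqrt\delta}{2k}\,(Y-2kT_2)\,,\qquad
\delta=\frac{4k^2}{p^2+572k^2+96k+6}<\frac1{143}\,.
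\end{equation}
By increasing $p$ we can make $\delta$ as small as we wish.

The inflaton will be the scalar $z_0$ in the hypermultiplet with
$q_0=10\rho+x_1$. Put $e=\xi-q_0=2\rho-x_1$. In the basis $T_1,T_2,T_3$,
\begin{equation}\label{basis}
\xi=(0,1,-\sqrt\delta)\,,\qquad e=(0,0,\sqrt\delta/k)\,.
\end{equation}
For the other hyperini let $n_a=q_a(T_1)$ and $n_a'=q_a(T_2)$. Within a
sextet or an octet, $12n_a'$ differs from the coefficient of $\rho$ in the
label by an integer between $-2$ and $2$. In a sextet the value $+2$ occurs
only once. The table then shows that
\begin{equation}\label{gap}
|n_a'|\leq|n_a|+\tfrac{11}{12}\qquad{\rm for\ all\ }a\neq0\,.
\end{equation}

\section{The Ground State}

We place a unit monopole in the direction $T_1$ and make the ansatz
\begin{equation}\label{ansatz}
ds^2=e^{-\psi}ds_4^2+a_0^2e^{\psi}d\Omega_2^2\,,\qquad
F=\tfrac12T_1\,{\rm vol}(S^2)\,,\qquad z_0=\tanh\frac\chi2\,.
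\end{equation}
The real fields $\psi,\sigma,\chi$ and the metric $ds_4^2$ depend on the
four non-compact coordinates, and $G$ and the other hyperscalars vanish.
Since $\xi(T_1)=0$, the gravitino does not feel the monopole and
supersymmetry is broken.

This is a consistent truncation. Each discarded hyperscalar is rotated by a
phase symmetry which leaves $z_0$ fixed, so it does not appear linearly in
the action. The field $z_0$ is real and $e(T_1)=0$, so it carries no current.
Since $A\wedge F=F\wedge F=0$ and $f$ is constant on the sphere, the tensor
and Maxwell equations hold. The mixed Einstein equations and the traceless
ones on $S^2$ hold by $SU(2)$ symmetry. The remaining D=6 equations are
those of the reduced Lagrangian
\begin{equation}\label{L4}
e^{-1}{\cal L}_4=\frac{m_{pl}^2}2\Big[R-(\partial\psi)^2-(\partial\sigma)^2
-(\partial\chi)^2-\frac{W}{a_0^2}\Big],\qquad
m_{pl}^2=\frac{2\pi a_0^2}{\kappa^2}=\frac1{\pi^2a_0^2}\,,
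\end{equation}
where the potential, the curvature of $S^2$ and the flux give in turn
\begin{equation}\label{W}
W=e^{-\psi}\hf^{-1}(P,P)-2e^{-2\psi}+e^{-3\psi}\cosh\sigma\,.
\end{equation}
Define $X=\sinh^2(\chi/2)$ and $w=1-X/k$. Then
$P=\xi+eX=(0,1,-\sqrt\delta\,w)$. The only off-diagonal entries of $\hf$
are those between $T_1$ and the other two generators, where
$\hf(T_1,\cdot)=\gamma\,\xi\sinh\sigma$ with $\gamma=3/8$. Inverting this
matrix gives
\begin{equation}\label{finv}
\hf^{-1}(P,P)=\frac1{\cosh\sigma}\left[1+\delta w^2+
\frac{\gamma^2(1+\delta w)^2\tanh^2\sigma}
{1-\gamma^2(1+\delta)\tanh^2\sigma}\right].
\end{equation}
The last term, which comes from the kinetic mixing, is what stabilizes the
dilaton. As $W$ is even in $\sigma$, we may consistently set $\sigma=0$, and
then
\begin{equation}\label{W0}
W=e^{-\psi}\left[(1-e^{-\psi})^2+\delta\,U(\chi)\right],\qquad
U=\Big(1-\frac1k\sinh^2\frac\chi2\Big)^2 .
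\end{equation}

The point $\psi=\sigma=0$, $X=k$ is a critical point with $W=0$. Thus every
model has a $R^{3,1}\times S^2$ solution of radius $a_0$. The Hessian there
is diagonal, and the masses are
\begin{equation}\label{masses}
m_\psi^2=\frac1{a_0^2}\,,\qquad m_\sigma^2=\frac{\gamma^2}{a_0^2}\,,\qquad
m_\chi^2=\frac{\delta}{a_0^2}\Big(1+\frac1k\Big).
\end{equation}
By ground state we mean this perturbative vacuum. We now show that none of
its bosonic Kaluza-Klein (KK) modes is tachyonic. For the rest of this
section we set $a_0=1$ and $\Lambda=\ell(\ell+1)$. In the background
$f^{-1}P=T_2/2$.

\medskip
i) {\it The other hyperscalars.} By the phase symmetries, they do not mix
with the remaining fields. For $a\neq0$ the canonical fields are $z_a$ and
$\tilde z_a$ times $\sqrt{1+X}$. By (\ref{P}) they shift $P^\parallel$ by
$P\mp q_a$ times their squared modulus, while $P^\perp$ enters the potential
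at fourth order. The potential therefore gives them squared masses
$(1\mp n_a')/2$. They have monopole number $n_a$, so the lowest eigenvalue
of $-D^2$ on the sphere is $|n_a|/2$ \cite{RSS}. Using (\ref{gap}),
\begin{equation}\label{hypermass}
m^2\geq\tfrac12\left(|n_a|+1-|n_a'|\right)\geq\tfrac1{24}\,.
\end{equation}
For $\tilde z_0$ the canonical field is $(1+X)\tilde z_0$, and both parts
of (\ref{P}) contribute. Since $\hf^{-1}(q_0,q_0)\geq q_0(T_2)^2=1$,
\begin{equation}
m^2=\Lambda+\frac{1+X\hf^{-1}(q_0,q_0)}{1+X}\geq1\,.
\end{equation}

\medskip
To organize the remaining fields, note that the $AFAF$ terms do not
contribute at second order, because the background $A$ and $F$ both lie
along $S^2$. For the same reason $B$ mixes only with $A_\mu$. The rest of
the action and the background are invariant under the antipodal map combined
with $A\to-A$, $z_0\to\bar z_0$. At given $\ell$ this splits the modes into
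two sectors. We use the gauge $h_{ij}=2b\,g_{ij}$, $\nabla^ih_{\mu i}=0$,
where $i,j$ are indices on the sphere.

\medskip
ii) {\it The odd sector.} It contains $V_\mu^i=h_\mu{}^i$, the vector
$A_\mu$ together with $B$, the longitudinal part of $A_i$, and the phase
$\vartheta$ of $z_0$. The quadratic Lagrangian is
\begin{align}\label{odd}
&-\tfrac1{16}V^i_{\mu\nu}V_i^{\mu\nu}
-\tfrac14\nabla_{(i}V_{j)\mu}\nabla^{(i}V^{j)\mu}
-\tfrac14f(F_{\mu\nu},F^{\mu\nu})
-\tfrac12f(\hat F_{\mu i},\hat F^{\mu i})\nonumber\\
&-\tfrac1{12}G_{MNP}G^{MNP}-X(1+X)D_M\vartheta D^M\vartheta
+{\cal L}_{top}\,,
\end{align}
with $V^i_{\mu\nu}=2\partial_{[\mu}V^i_{\nu]}$ and
$\hat F_{\mu i}=F_{\mu i}-V^j_\mu F_{ji}$. When the Gauss constraints are
imposed, the conserved energy is the sum of the squares of the electric and
magnetic components of the field strengths in (\ref{odd}), with positive
coefficients. The topological term does not contribute to it. An
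exponentially growing mode would have zero energy, so its field strengths
would vanish and it would be pure gauge. There are thus no tachyons.

The only candidates for moduli are three axions with $\ell=0$, namely
$\vartheta$, $B_{ij}$ and the dual of $B_{\mu\nu}$. Their shifts under gauge
transformations are proportional to $e$, $u(T_1,\cdot)$ and
$\tu(T_1,\cdot)$. On $(T_1,T_2)$ the last two take the values $(8,\pm3)$,
while $e$ is non-zero only on $T_3$. The three forms are independent, so all
three axions are absorbed by the vectors.

\medskip
iii) {\it The even sector.} It contains $h_{\mu\nu}$, $b$, $\sigma$, $\chi$
and the transverse part of $A_i$. The $\ell=0$ modes are the graviton and
(\ref{masses}), so let $\ell\geq1$. The traceless $(ij)$ Einstein equation
gives $h^\mu{}_\mu=0$ for $\ell\geq2$, and for $\ell=1$ this is a choice of
gauge. The $(\mu i)$ equation fixes $\partial^\nu h_{\mu\nu}$ in terms of
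the scalars. The free part of $h_{\mu\nu}$ is thus transverse and traceless,
with $m^2=\Lambda$.

Let $\beta=\beta_1T_1+\beta_\perp$ be the curl of the fluctuation of $A_i$.
The magnetic field in an orthonormal frame is
${\cal B}=e^{-2b}(\frac12T_1+\beta)$. The $(ij)$ Einstein equation reads
\begin{equation}
R_{ij}=g_{ij}\left[\tfrac32f({\cal B},{\cal B})+\tfrac12f^{-1}(P,P)\right].
\end{equation}
The bracket has no term linear in $\sigma$, $\chi$ or $\beta_\perp$. This
equation, and the curl of the $T_1$ component of the Maxwell equation, become
\begin{equation}
(\Box_4-\Lambda)\,b=b-3\beta_1\,,\qquad
(\Box_4-\Lambda)\,\beta_1=-\Lambda b\,.
\end{equation}
Hence $m^2=\Lambda+\frac12\pm\frac12\sqrt{1+12\Lambda}$, as in
Einstein-Maxwell theory \cite{RSS}. These values are positive, except for
one zero at $\ell=1$. That mode has $\beta_1=b$ and is a conformal
diffeomorphism of the sphere.

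The field $\chi$ decouples, with $m^2=\Lambda+m_\chi^2$. Finally, $\sigma$
and the transverse $A_i$ along $T_2,T_3$ have standard kinetic terms and the
potential energy density
\begin{equation}
\hf(\beta_\perp,\beta_\perp)+\gamma\,\sigma\,\xi(\beta_\perp)
+\tfrac14(\Lambda+\gamma^2)\sigma^2+X(1+X)\,e(A_i)e(A^i)\,.
\end{equation}
Since $\hf^{-1}(\xi,\xi)=1+\delta$, this is positive definite when
$\gamma^2(1+\delta)<\Lambda+\gamma^2$, which is always the case. This
completes the proof that the ground state has no tachyons and no moduli.

\section{Inflation}

Let us first see why the Green-Schwarz couplings are needed. In the action
used in \cite{BR} one has $f\propto e^\sigma$. The three terms of (\ref{W})
are then proportional to $e^{-\psi-\sigma}$, $e^{-2\psi}$ and
$e^{\sigma-3\psi}$, whatever the values of the hyperscalars. Hence
$(\partial_\psi+\partial_\sigma)W=-2W$, and the slow-roll parameter obeys
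$\frac12|\nabla W|^2/W^2\geq1$. This is a consequence of the well known
scaling symmetry of that action (see e.g.\ \cite{Tolley}). In our models the
symmetry is absent, and (\ref{W0}) has a long plateau at $X\ll k$.

Consider spatially flat expanding solutions of (\ref{L4}) with $\sigma=0$.
By Section 3, each of them solves the D=6 equations exactly. Let $H$ and $N$
be the Hubble rate and the number of e-foldings of $ds_4^2$, and let
$\epsilon=-\dot H/H^2$. We define
\begin{equation}
y=1-e^{-\psi}=1-\frac{a_0^2}{a^2}\,,\qquad
s(\chi)=-\frac{U_\chi}{U}=\frac{2\sqrt{X(1+X)}}{k-X}\,,
\end{equation}
where $a$ is the radius of the sphere. The function $s$ increases from zero
to infinity on $0<X<k$. Let $\chi_e$ be the point where $s=1$. From
$2X<2\sqrt{X(1+X)}<2X+1$ we get $(k-1)/3<X_e<k/3$. As $k\geq10$, this gives
$4/9<U(\chi_e)<0.49$.

Our main result is the following. Let the fields start at rest, with
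$\psi=0$ and any $\chi_i$ in $(0,\chi_e)$. Then $\chi$ increases until it
reaches $\chi_e$, and throughout this period
\begin{equation}\label{main1}
\Big|1-\frac{a_0^2}{a^2}\Big|\leq1.2\,\delta\,,\qquad
\epsilon\leq\tfrac12s^2+9\delta<0.57\,.
\end{equation}
The expansion is therefore accelerated, and it lasts for
\begin{equation}\label{main2}
N\geq{\cal N}(\chi_e)-{\cal N}(\chi_i)\,,\qquad
{\cal N}(\chi)=k\ln\tanh\frac\chi2-\ln\cosh\frac\chi2
\end{equation}
e-foldings. At late times the solution tends to the ground state of
Section 3. The bound (\ref{main2}) diverges as $\chi_i\to0$, and it is large
without any special choice of $\chi_i$. For $k=10^3$ and $\chi_i=1$ it
exceeds 760.

We prove these statements without the slow-roll approximation. Use the time
$\tau=\sqrt{\delta/2}\,t/a_0$, denote $d/d\tau$ by a prime, and let $h=N'$.
With ${\cal V}=(1-y)(U+y^2/\delta)$ the equations are
\begin{equation}
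\chi''+3h\chi'=-{\cal V}_\chi\,,\qquad\psi''+3h\psi'=-{\cal V}_\psi\,,\qquad
3h^2=E\equiv\tfrac12(\chi'^2+\psi'^2)+{\cal V}\,.
\end{equation}
The energy obeys $E'=-3h(\chi'^2+\psi'^2)$, so $E\leq U(\chi_i)<1$. Thus
$(1-y)y^2<\delta$ at all times. The left hand side equals $4/27>\delta$ at
$y=2/3$, so $y$ never reaches this value. It follows that $1-y>1/3$, and
hence
\begin{equation}\label{trap}
|y|<\sqrt{3\delta}<0.15\qquad{\rm for\ all\ }\tau\,.
\end{equation}
The sphere cannot decompactify or collapse.

On $[\chi_i,\chi_e]$ the force $-{\cal V}_\chi$ is bounded below by a
positive constant, and $h$ is bounded above. Hence $\chi'>0$, and $\chi_e$
is reached at a finite time $\tau_e$. Consider the energy of the radion,
$E_\psi=\frac12\psi'^2+(1-y)y^2/\delta$. It vanishes initially and satisfies
\begin{equation}
E_\psi'=-3h\psi'^2+Uy'\,.
\end{equation}
Let $y_*$ be the maximum of $|y|$ on $[0,\tau_e]$. Since $U$ is decreasing,
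an integration by parts gives
\begin{equation}
E_\psi(\tau)\leq U(\tau)y(\tau)-\int_0^\tau y\,U'\,d\tau
\leq y_*U(\chi_i)\leq y_*\,.
\end{equation}
At the time when $|y|=y_*$, this and (\ref{trap}) give
$0.85\,y_*^2/\delta\leq y_*$. Therefore $y_*\leq1.2\,\delta$, which is the
first bound in (\ref{main1}), and also $E_\psi\leq1.2\,\delta$. Since
$3h^2\geq\frac49(1-y)$, we obtain $\psi'^2/2h^2\leq9\delta$.

Next let $v=d\chi/dN$. We have $\epsilon=\frac12v^2+\psi'^2/2h^2$ and
$(3-\epsilon)h^2={\cal V}>0$, and the equation for $\chi$ becomes
\begin{equation}
\frac{dv}{dN}=(3-\epsilon)\left[\frac{U}{U+y^2/\delta}\,s-v\right].
\end{equation}
Initially $v=0<s$. If $v$ reached $s$, then at that moment we would have
$dv/dN\leq0$ and $ds/dN>0$, which is impossible for a first crossing from
below. Thus $v<s$. This proves the second bound in (\ref{main1}). It also
gives $N\geq\int d\chi/s$, which is (\ref{main2}).

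Finally, at $\tau_e$ the bounds just obtained give
$E=3{\cal V}/(3-\epsilon)<0.65$. At $\chi=0$ one has ${\cal V}>0.85$ by
(\ref{trap}), so $\chi$ stays positive, and the orbit is bounded. On its
limit set $E$ is constant. If this constant were positive, the velocities
would vanish on that set, and it would consist of critical points of
${\cal V}$. But the only critical point with $\chi>0$ and $|y|<0.15$ is
$X=k$, $y=0$, where ${\cal V}=0$. Hence $E\to0$ and the solution tends to the
ground state. This completes the proof.

The choice $\sigma=0$ is stable during inflation. Indeed (\ref{W}) and
(\ref{finv}) give
\begin{equation}
W_{\sigma\sigma}=e^{-\psi}\left[2\gamma^2(1+\delta w)^2-1-\delta w^2
+e^{-2\psi}\right]\geq e^{-\psi}\left(\tfrac9{32}-4\delta\right)>0\,.
\end{equation}

We now turn to the fluctuations, for which we use the standard adiabatic
and slow-roll approximations (see e.g.\ \cite{MFB}) and take $\delta\ll1$.
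The Hubble rate is $H^2\simeq\delta U/6a_0^2$. The charges $q_a(T_3)$ are
bounded independently of $k$ and $p$, since (\ref{anom}) gives
$\sum q_a(T_3)^2\leq96$. The squared masses of Section 3 therefore change
along the trajectory only by terms of order $\sqrt\delta/a_0^2$, and the
heavy modes remain much heavier than $H$. The vector which absorbs the phase
of $z_0$ is light, but it lies in the odd sector and does not source the
curvature perturbation at linear order. The radion follows its minimum
$y\simeq\delta U/2$. We are left with the canonical field $m_{pl}\chi$ and
the potential
\begin{equation}
V=\frac{\pi^2}2\,\delta\,m_{pl}^4\,U(\chi)\left[1+O(\delta)\right].
\end{equation}
The amplitude, the tilt and the tensor to scalar ratio are then
\begin{equation}\label{obs}
A_s=\frac{\delta\,U}{24s^2}\,,\qquad
n_s=1-2s^2-\frac{2(1+2X)}{k-X}\,,\qquad r=8s^2\,,
\end{equation}
evaluated $N_*$ e-foldings before the end of inflation. For
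$k\gg N_*\gg1$, the function ${\cal N}$ gives $X\simeq k/2N_*$ and
$s\simeq1/N_*$, so that
\begin{equation}
A_s\simeq\frac{\delta N_*^2}{24}\,,\qquad n_s\simeq1-\frac2{N_*}\,,\qquad
r\simeq\frac8{N_*^2}\,.
\end{equation}
The coefficient of $r$ is fixed by the curvature of the hyperscalar
manifold, and hence by supersymmetry.

As an example take $k=10^3$ and $p=5.3\times10^8$, for which
$\delta=1.42\times10^{-11}$. Counting $N_*=57$ from the point $s^2=2$, we
have $X\simeq7.8$, and (\ref{obs}) gives
\begin{equation}
A_s\simeq2.1\times10^{-9}\,,\qquad n_s\simeq0.966\,,\qquad r\simeq0.0022\,.
\end{equation}
This agrees with $n_s=0.9649\pm0.0042$ \cite{Planck} and with $r<0.036$
\cite{BK}, a bound which excludes quadratic and quartic chaotic inflation.
The tilt is about $2.5$ standard deviations below the value obtained when
ACT and baryon acoustic oscillation data are included \cite{ACT}. In this
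example $Ha_0\simeq1.5\times10^{-6}$, and $a^2$ changes by less than two
parts in $10^{11}$ during the period covered by (\ref{main1}).

\section{Discussion}

We have shown that anomaly free gauged supergravity in D=6 has inflationary
solutions with a stable internal sphere, and that they end in a linearly
stable Minkowski vacuum. The inflaton is a hyperscalar, as proposed in
\cite{BR}, but the gauge group is different and the potential is a plateau.
The vanishing of the classical vacuum energy is built into the charges and
holds for all $k$ and $p$. The smallness of the density perturbations is
traded for a large ratio of integer charges.

It is important to say how far these results can be trusted. They are
statements about the two-derivative Lagrangian (\ref{action}). The anomaly
also requires curvature squared terms, with a coefficient proportional to
$\kappa\cosh\sigma$, whose supersymmetric completion is not known in the
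gauged theory \cite{GPS}. By (\ref{a0}) the radius is $a_0\simeq0.36\,
\kappa^{1/2}$. Thus, although the energy density during inflation is far
below the Planck density, neither these terms nor loop effects are
parametrically suppressed on the sphere. They could shift the vacuum energy
or destabilize the vacuum, and we have not shown that they do not. If the
vacuum survives, we expect the flatness of the plateau to survive as well.
The reason is that for $\delta\to0$ the gauge group commutes with the
$SU(1,1)$ isometry which moves $z_0$.

A better choice of charges would not make the curvature squared terms
parametrically small. Consider any abelian model with a vacuum of the type
found here. By this we mean that $u$ and $\tu$ each take equal values on
$T_1$ and $T_2$, that $f(T_1,T_2)=\xi(T_1)=0$ and $\xi(T_2)=1$, and that
$|n_a'|\leq|n_a|+1$, as stability of the hyperscalars requires. Then
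$u(T_1,T_2)\,\tu(T_1,T_2)\leq0$. Restricting the quartic condition
(\ref{anom}) to the span of $T_1$ and $T_2$, we find
\begin{equation}
Z\equiv\sum n_a'^4=\sum n_a^4+n_V+4\,,\qquad
\sum n_a^2n_a'^2\leq\tfrac13\sum n_a^4\,.
\end{equation}
Now $Z\leq\sum n_a'^2(|n_a|+1)^2$, so the triangle and Cauchy-Schwarz
inequalities give $Z^{1/2}\leq(Z/3)^{1/2}+(n_HZ)^{1/4}$. Hence $Z<32\,n_H$,
and
\begin{equation}
u(T_1)+\tu(T_1)=\tfrac16\sum n_a^2\leq\tfrac16\sqrt{n_HZ}<n_H\,.
\end{equation}
Since $a^2=\frac12f(T_1,T_1)$, the ratio $a^2/\kappa\cosh\sigma$ is bounded
in terms of the number of hypermultiplets. Parametric control in this class
of vacua would need an unbounded number of them.

Several questions remain. We have considered homogeneous solutions only,
and we have not studied reheating, which determines $N_*$, or tunnelling
through the barrier in (\ref{W0}). No string embedding of these models is
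known. It would also be interesting to know whether the same mechanism works
with a non-abelian factor large enough to contain the Standard Model.

\end{document}
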